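\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ej}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
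\newcommand{\BB}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\Mm}{\mathbf M}
\newcommand{\Hh}{\mathbf H}
\newcommand{\bl}{{\bm\lambda}}
\newcommand{\PP}{\mathsf P}
\newcommand{\LL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\sD}{\mathsf D}

\title{Multiplicative Higgs bundles and perverse--Hodge polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider multiplicative $\GL_n$-Higgs bundles on an elliptic curve, with singularities in generic position. For every rank and every singularity type we compute the Hodge--Deligne polynomial of the intersection cohomology of their moduli space, refined by the perverse filtration of the Hitchin map. The answer is a finite sum of constant terms built from a character of the Langlands dual group. We deduce that, once normalized, it is a virtual character of $\SL_4$. In particular, these non-compact integrable systems satisfy ``perverse $=$ Hodge'' at the level of Euler characteristics. A specialization of the same polynomial counts multiplicative Higgs bundles for the symmetric pair $(\GL_{2n},\Sp_{2n})$.
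\end{abstract}
\maketitle

\section{Introduction}

\subsection{The topology of multiplicative Hitchin systems}
A multiplicative Higgs bundle on a curve $X$ is a bundle with a meromorphic automorphism whose singularities are prescribed by dominant cocharacters. When $X$ is elliptic, their moduli spaces are the integrable systems of Hurtubise and Markman \cite{HM}, and they parametrize singular monopoles on a $3$-torus \cite{CH}. They are linked to Langlands duality in two ways. Frenkel and Ng\^o \cite{FN} proposed their cohomology as the geometric side of the trace formula. Elliott and Pestun \cite{EP} conjectured a mirror symmetry for them. Gallego \cite{Ga} established the duality of the generic fibres, and Gallego and Garc\'ia-Prada \cite{GGP} predicted that the Lagrangian attached to a symmetric pair is mirror to the moduli space for the dual group of the pair.

For ordinary Higgs bundles, the Betti numbers were computed by Schiffmann \cite{Sch} and Mellit \cite{Me}. The finer invariant, given by the perverse filtration of the Hitchin map, is the subject of \cite{dCHM,CDP} and, through $P=W$, of \cite{HRV}. To our knowledge, no formula in arbitrary rank was known for the Hurtubise--Markman spaces, even without the perverse filtration. The methods of the ordinary case use the scaling of the Higgs field and the nilpotent cone. Here the Higgs field is generically invertible, and the scaling has no fixed points.

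\subsection{The main results}
Let $X$ be a complex elliptic curve. A \emph{singularity datum} of rank $n$ consists of distinct points $x_1,\dots,x_d\in X$, partitions $\bl=(\lambda_1,\dots,\lambda_d)$ with at most $n$ parts, and a line bundle $L$ such that
\[
L^n\cong\OO(D),\qquad D=\textstyle\sum_i|\lambda_i|\,x_i .
\]
We put $\ell=\deg L$ and $N=\frac12\sum_{i,j}(n+1-2j)\lambda_{i,j}$.

Let $\Mm_\bl$ be the moduli space of pairs $(E,\varphi)$, where $E$ is a vector bundle of rank $n$ and fixed degree, and $\varphi:E\to E\otimes L$ has $\operatorname{div}(\det\varphi)=D$ and cokernel of type $\le\lambda_i$ at $x_i$. Every singularity type for $\GL_n$, in the sense of \cite{GGP}, takes this form after twisting by central cocharacters.

\begin{defn}
The datum is \emph{generic} if $L^k\not\cong\OO(D')$ for all $0<k<n$ and all divisors $0\le D'\le D$.
\end{defn}

Generic data exist for every $\bl$ with $n\mid\sum|\lambda_i|$. For them, $\Mm_\bl$ has dimension $2N+2$ and the Hitchin map $h:\Mm_\bl\to\BB_D$ is projective. Write $Rh_*\mathrm{IC}=\bigoplus_j\mathcal P_j[-j]$, and let $\Gr^P_iIH^*_c(\Mm_\bl)$ be the part of the intersection cohomology contributed by $\mathcal P_{i-N-1}$. The \emph{perverse--Hodge polynomial} is
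\[
\PP_\bl(u,v,t)=\sum_{i,k,a,b}(-1)^k\,h^{a,b}\big(\Gr^P_iIH^k_c(\Mm_\bl)\big)\,u^av^bt^i .
\]

To state its value, take variables $t_1,t_2,t_3$, put $t=t_1t_2t_3$, and define
\begin{gather*}
\rho(w)=\frac{(1-w)(1-t_1t_2w)(1-t_1t_3w)(1-t_2t_3w)}{(1-tw)(1-t_1w)(1-t_2w)(1-t_3w)},\qquad
\kappa=\lim_{w\to1}\frac{\rho(w)}{1-w},\\
\kappa_a=\kappa\prod_{j=1}^{a-1}\rho(t^j),\qquad
\omega_{a,b}(w)=\prod_{j=1}^{\min(a,b)}\rho(t^{a-j}w)\,\rho(t^{b-j}w^{-1}).
\end{gather*}
For a tuple $\bm a=(a_1,\dots,a_l)$ of positive integers with sum $n$, let $z_{\bm a}$ be the list of the $n$ monomials $t^jz_i$ with $0\le j<a_i$. For a symmetric Laurent polynomial $f$ in $n$ variables, set
\[
C_n(f)=\sum_{\bm a}\frac{\kappa_{a_1}\cdots\kappa_{a_l}}{l!}\,
\CT\Big[f(z_{\bm a})\sum_{\Gamma}\prod_{\{i,j\}\in\Gamma}\big(\omega_{a_i,a_j}(z_i/z_j)-1\big)\Big].
\]
Here $\Gamma$ runs over the connected simple graphs on $\{1,\dots,l\}$. Everything is expanded as a series in $t_1,t_2,t_3$, and $\CT$ is the constant term in $z_1,\dots,z_l$.

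Let $\chi=(z_1\cdots z_n)^{-\ell}\prod_is_{\lambda_i}(z)$, where the $s_\lambda$ are Schur polynomials. This is the character of the representation of the dual group determined by the singularities. For $r\mid n$, define $\chi^{(r)}(z_1^r,\dots,z_{n/r}^r)$ to be the value of $\chi$ at the $n$ points $\xi z_i$ with $\xi^r=1$. With $\mu$ the M\"obius function, put
\begin{equation}\label{Omega}
\Omega_\bl(t_1,t_2,t_3)=\frac1\kappa\sum_{r\mid n}\frac{\mu(r)}r\,C_{n/r}(\chi^{(r)})\Big|_{t_a\mapsto t_a^r}.
\end{equation}
Only the integers $r$ dividing all the $|\lambda_i|$ contribute.

\begin{thm}\label{A}
For every generic singularity datum and every degree,
\[
\PP_\bl(u,v,t)=(uv-1)(1-ut)(1-vt)\,(uvt)^N\,\Omega_\bl(uvt,u^{-1},v^{-1}).
\]
\end{thm}

The first three factors come from the action of $\GG_m\times\Pic^0X$. What remains is the perverse--Hodge polynomial of the quotient $\Mm^\circ_\bl$, a moduli space for $\mathrm{PGL}_n$ of dimension $2N$. It has a symmetry that mixes the perverse and Hodge gradings.

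\begin{thm}\label{B}
Put $t_4=(t_1t_2t_3)^{-1}$. Then $\Omega_\bl$ is a Laurent polynomial with integer coefficients, invariant under all permutations of $t_1,t_2,t_3,t_4$. That is, it is a virtual character of $\SL_4$. In particular, for every $i$,
\[
\sum_k(-1)^k\dim\Gr^P_iIH^k_c(\Mm_\bl^\circ)=\sum_k(-1)^k\dim\Gr_F^iIH^k_c(\Mm_\bl^\circ).
\]
\end{thm}

For compact hyperk\"ahler manifolds, ``perverse $=$ Hodge'' is a theorem of Shen and Yin \cite{SY}, and $\mathfrak{sl}_4\cong\mathfrak{so}_6$ acts on the cohomology \cite{SY2,Sn}. The numerical statement does not hold for general non-compact integrable systems. For instance, it fails for the ordinary $\mathrm{PGL}_n$ Hitchin system, where $\Gr_F^iH_c^*$ vanishes for $i$ below half the dimension.

The perverse variable also relates a symmetric pair to its dual group. Let $\theta$ be the involution of $\GL_{2n}$ with fixed group $\Sp_{2n}$. Its real form is $\mathrm U^*(2n)$ and its dual group is $\GL_n$. Take a generic datum over a finite field $\FF_q$, with $q$ odd and $\lambda_i=(1^{a_i})$. Let $\mathcal N$ be the stack of symplectic bundles $\mathcal E$ of rank $2n$ with a self-adjoint map $\Phi:\mathcal E\to\mathcal E\otimes L$ whose cokernel is $\bigoplus_i\OO_{x_i}^{2a_i}$, where $\OO_x=\OO/\OO(-x)$. These are multiplicative $(\GL_{2n},\theta)$-Higgs bundles in the sense of \cite{GGP}. Let $\alpha,\bar\alpha$ be the Frobenius eigenvalues on $H^1(X)$.

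\begin{thm}\label{C}
With $\PP_\bl$ the polynomial of Theorem \ref{A},
\[
\sum_{(\mathcal E,\Phi)\in\mathcal N(\FF_q)}\frac1{|\Aut(\mathcal E,\Phi)|}
=\frac{q^{3N}\,\PP_\bl(\alpha,\bar\alpha,q^{-2})}{(1-q^{-1})(1-q^{-2})}.
\]
\end{thm}

This is an exact relation, singular fibres included, between the two spaces in \cite[Conjecture 1.1]{GGP}. It is numerical, and we do not prove that conjecture. Also, $\PP_\bl$ is an alternating sum over cohomological degrees, and we do not determine the individual Betti numbers.

\subsection{Outline of the paper}
Section \ref{geometry} expresses $\PP_\bl$ through the spaces of triples $(E,\varphi,s)$, with $s$ a non-zero section of $E$. For ordinary Higgs bundles this strategy was proposed in \cite{CDP}. It rests on the Macdonald formula of Maulik--Yun \cite{MY} and Migliorini--Shende \cite{MS}, which we extend to the singular spaces $\Mm_\bl$ by Springer theory.

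Section \ref{counting} is the core of the paper, and counts these triples over a finite field. The count is the trace of a Hecke operator against the mirabolic Eisenstein series. This distribution was introduced by Jacquet and Zagier \cite{JZ} for $\GL_2$, and Yang \cite{Ya} gave a coarse expansion for $\GL_n$, also starting from a mirabolic Fourier expansion. We evaluate it exactly by moving creation operators of the Hall algebra repeatedly around the trace, as in Gaudin's proof of Wick's theorem.

In Section \ref{proofs} we prove the three theorems and work out the case of rank two.

\subsection{Some notations}
We write $\mathrm E(Y,\mathcal F)$ for the Hodge--Deligne polynomial of $H^*_c(Y,\mathcal F)$, so that $\mathrm E(X)=(1-u)(1-v)$. We trivialize the canonical bundle of $X$, and put $\langle Q,A\rangle=\dim\Hom(Q,A)-\dim\Ext^1(Q,A)$. Over $\FF_q$, the points $x_i$ and the bundle $L$ are rational, and
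\[
\zeta_r(w)=\frac{(1-\alpha^rw)(1-\bar\alpha^rw)}{(1-w)(1-q^rw)},\qquad\zeta=\zeta_1 .
\]

\section{Moduli spaces and Hilbert schemes}\label{geometry}

\subsection{Generic singularity data}
Fix $\bl$ with $n\mid\sum|\lambda_i|$, and let $\delta=\gcd(n,|\lambda_1|,\dots,|\lambda_d|)$. For $r\mid\delta$, put
\[
\Xi_r=\OO(D/r)\otimes L^{-n/r}\in\Pic^0X .
\]
The data $(x_1,\dots,x_d,L)$ for which $\Xi_\delta$ has order exactly $\delta$ form a non-empty variety, \'etale over $X^d$. Suppose that $L^k\cong\OO(\sum m_ix_i)$ on a whole component. Then $nm_i=k|\lambda_i|$ for all $i$. Hence $k=jn/\delta$ with $\Xi_\delta^j$ trivial, and $n\mid k$. So the general point of this variety is generic. From now on the datum is generic.

Let $\BB_D$ be the space of polynomials $y^n+b_1y^{n-1}+\dots+b_n$ with $b_j\in H^0(L^j)$ and $\operatorname{div}b_n=D$. Each defines a spectral curve in the total space of $L$, of arithmetic genus $g=1+\binom n2\ell=\dim\BB_D$.

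\begin{lemma}\label{integral}
Every spectral curve is geometrically integral.
\end{lemma}

\begin{proof}
A monic factor of degree $k$ has coefficients in the spaces $H^0(L^j)$, because $X$ is normal. Its constant term is a section of $L^k$ with divisor $\le D$. So $k=0$ or $k=n$.
\end{proof}

It follows that the endomorphisms of $(E,\varphi)$ are scalars, and that every non-zero section of $E$ is generically a cyclic vector for $\varphi$.

Let $\Mm_D$ be the moduli space of all pairs of the fixed degree with $\operatorname{div}(\det\varphi)=D$. By the spectral correspondence it is a relative compactified Jacobian, projective over $\BB_D$ and of dimension $2g$. Let $\Hh^m_D$ be the space of triples $(E,\varphi,s)$ with $\operatorname{div}(\det\varphi)=D$, $\deg E=m$ and $0\ne s\in H^0(E)$. It is the relative Hilbert scheme of $m+g-1$ points \cite[Appendix B]{PT}.

\subsection{The local model}
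In the rest of this section we work over $\CC$. Let $a=\deg D$. Let $T$ be the variety of tuples $(y_1,\dots,y_a,L')$ such that $L'^n\cong\OO(\sum y_j)$ and the genericity condition holds. It is \'etale over $X^a$, and $\mathfrak S_a$ acts on it. The above spaces fit into equivariant families $\BB_T$, $\Mm_T$ and $\Hh_T^m$ over $T$.

Let $\mathcal Q\to T$ be the stack of torsion sheaves with divisor $\sum y_j$. It is \'etale locally modelled on $[(\mathfrak{gl}_a\times_{\mathfrak t/\mathfrak S_a}\mathfrak t)/\GL_a]$. When pulling back sheaves we do not distinguish $\Mm_T$ from the moduli stack, which is a $\GG_m$-gerbe over it.

\begin{lemma}\label{smooth}
The morphisms $\Mm_T\to\mathcal Q$ and $\Hh^m_T\to\mathcal Q$ given by $\operatorname{coker}\varphi$ are smooth.
\end{lemma}

\begin{proof}
Let $\mathcal Y$ be $\Bun_n$ in the first case, and the stack of pairs $(E,s)$ with $s\neq0$ in the second. It is smooth, since $H^1(\mathcal End\,E)\to H^1(E)$ is onto. Let $\mathrm{Hk}$ be the stack of inclusions $E\subset E'$ with $E'/E\in\mathcal Q$, which is smooth over $\mathcal Q$. Let $\mathcal Z$ be the stack of pairs $(E,E')$ with $\det E'=\det E\otimes L'^n$ in the Picard scheme, which is smooth over $T$. Our stack is $\mathrm{Hk}\times_{\mathcal Z}(\mathcal Y\times T)$, where $E\in\mathcal Y$ maps to $(E,E\otimes L')$. It suffices to check that the two maps to $\mathcal Z$ are transverse over each point of $\mathcal Q$.

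By Serre duality, a covector of $\Bun_n\times\Bun_n$ is a pair $(\xi,-\xi')$ of endomorphisms of $E$ and $E'$. Suppose that it kills both tangent spaces. Since it kills the locally trivial deformations $H^1(\mathcal End\,E\cap\mathcal End\,E')$ of the inclusion, we have $\xi'=\varphi\xi\varphi^{-1}$. Since it kills the tangent space of $\mathcal Y$, we have $\xi'=\xi$ in the first case, and $\xi'-\xi=s\otimes\eta$ with $\eta\in H^0(E^\vee)$ in the second.

In the second case, $\eta(\varphi^js)=\tr\big(\varphi^j(\varphi\xi\varphi^{-1}-\xi)\big)=0$ for all $j$, so $\eta=0$. In both cases, then, $\xi=\xi'$ commutes with $\varphi$ and is a scalar. Such a covector vanishes on $\mathcal Z$.
\end{proof}

Fix a point $\tau\in T$ lying over $(D,L)$. Its stabilizer is $W=\prod_i\mathfrak S_{|\lambda_i|}$, and $\mathcal Q_\tau$ is the product of the nilpotent cones of the $\mathfrak{gl}_{|\lambda_i|}$ modulo conjugation. The space $\Mm_\bl\subset\Mm_D$ is the preimage of the closure of the orbit of Jordan type $\bl$. This orbit has codimension $2c$, where $c=g-1-N$. Hence $\dim\Mm_\bl=2N+2$.

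Let $\II_\bl$ be the intersection complex of the orbit closure, normalized to be $\QQ$ in degree $0$ on the open orbit. We use the same symbol for its pull-backs. By Lemma \ref{smooth}, it computes the intersection cohomology of $\Mm_\bl$.

\subsection{The Macdonald formula}
We use the following result \cite[Theorem 1 and Corollary 2]{MS}. Take a family of integral locally planar curves over a smooth base, with smooth relative Hilbert schemes and compactified Jacobian. Then the direct images of the constant sheaves on these spaces are sums of shifted intersection complexes of local systems on the locus of smooth curves.

\begin{prop}\label{macdonald}
We have
\[
\sum_m\mathrm E(\Hh^m_D,\II_\bl)\,t^m=\frac{t^{-N}\,\PP_\bl(u,v,t)}{(1-t)(1-uvt)} .
\]
\end{prop}

\begin{proof}
Let $\widetilde{\mathcal Q}\to\mathcal Q$ be the Grothendieck--Springer map, which adds a complete flag whose $j$-th quotient lies at $y_j$. It is small, and it is an isomorphism over the locus $T^\circ$ where the $y_j$ are distinct. Moreover, $\widetilde{\mathcal Q}$ is smooth over $T$. The direct image $\mathcal S$ of the constant sheaf is therefore $\mathfrak S_a$-equivariant. By Springer theory \cite{Lu}, its restriction to $\mathcal Q_\tau$ contains $\II_\bl[-2c](-c)$ as the multiplicity space of an irreducible representation $R_\bl$ of $W$.

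Pull $\mathcal S$ back to $\Mm_T$ and $\Hh^m_T$, and let $\mathcal K$ and $\mathcal K^m$ be the direct images on $\BB_T$. By Lemma \ref{smooth}, these are proper direct images of constant sheaves on smooth $T$-schemes. So they are pure and locally acyclic over $T$, and so are their direct summands. This has two consequences. First, no non-zero summand vanishes over $T^\circ$. Second, a perverse summand restricts, up to the shift by $\dim T$, to a perverse sheaf on each fibre of $\BB_T\to T$.

Over $T^\circ$ the result of \cite{MS} applies. Hence $\mathcal K$ and $\mathcal K^m$ have full support on all of $\BB_T$. In particular $\mathcal K=\bigoplus_i\mathcal K_i[-i]$, where $\mathcal K_i$ is the intermediate extension of the variation of Hodge structure $\wedge^iH^1$ of the smooth spectral curves. Macdonald's formula for symmetric products of smooth curves now gives
\[
\sum_mt^{m+g-1}[\mathcal K^m]=\frac{\sum_i(-t)^i[\mathcal K_i]}{(1-t)(1-\QQ(-1)t)}
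\]
in the Grothendieck group of $\mathfrak S_a$-equivariant mixed Hodge modules.

Restrict this identity to the fibre $\BB_D$ over $\tau$, and take $R_\bl$-multiplicities and compactly supported cohomology. Since $\mathcal K_i|_{\BB_D}[g]$ is perverse, the summand $\mathcal K_i[-i]$ yields $\Gr^P_{i-c}IH_c^*(\Mm_\bl)[-2c](-c)$. The result follows, as $c-g+1=-N$.
\end{proof}

By \cite{Lu}, the cohomology sheaves of $\II_\bl$ are constant on each orbit $\bm\nu$, and they are sums of copies of $\QQ(-j)$ in degree $2j$. Let $P_{\bm\nu\bl}$ be the polynomial whose $j$-th coefficient is the number of these copies. Let $\Hh^m(\bm\nu)\subset\Hh^m_D$ be the preimage of the orbit. The class
\[
\mathfrak h_m=\sum_{\bm\nu}P_{\bm\nu\bl}([\mathbb A^1])\,[\Hh^m(\bm\nu)]
\]
in the Grothendieck ring of varieties has $\mathrm E(\mathfrak h_m)=\mathrm E(\Hh^m_D,\II_\bl)$. Its definition makes sense over any field.

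\section{Hecke operators and point counts}\label{counting}

In this section the curve and the generic datum are defined over $\FF_q$. Our goal is the following.

\begin{thm}\label{count}
As Laurent series in $t$,
\[
\sum_m\#\mathfrak h_m(\FF_q)\,t^m=q^N(q-1)\,\zeta(t)\,\Omega_\bl(qt,\alpha^{-1},\bar\alpha^{-1}).
\]
\end{thm}

Since $|\alpha|=\sqrt q>1$, the constant terms in each coefficient of the right-hand side are integrals over the torus $|z_i|=1$.

\subsection{The Hall algebra}
An \emph{alphabet} of rank $k$ is a family of variables $z=(z_{x,i})$, indexed by the closed points $x\in X$ and $1\le i\le k$, with $\deg z_{x,i}=\deg x$. We write $z+z'$ for the concatenation of two alphabets, $zz'$ for $(z_{x,i}z'_{x,j})$, and $z^{-1}$ for the inverses. If $c$ is a monomial in $t$ and $q$, then $cz$ denotes $(c^{\deg x}z_{x,i})$. We put
\[
\LL[z]=\prod_{x,i}(1-z_{x,i})^{-1},\qquad\LL[A-B]=\LL[A]/\LL[B].
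\]

Let $\HH_k$ be the space of finitely supported complex functions on isomorphism classes of bundles of rank $k$, with the pairing $(f,f')=\sum_Ef(E)f'(E)/|\Aut E|$. The Hall product, or normalized pseudo-Eisenstein series, is the sum over subbundles
\[
(f*f')(E)=\sum_{A\subset E}q^{\langle E/A,A\rangle/2}f(A)f'(E/A).
\]
Let $\sM_f$ be left multiplication by $f$, and let $\sD_f$ be its transpose. For $f\in\HH_k$, let $\Delta_jf=\sum f_{(1)}\otimes f_{(2)}$ be the constant term, where $\Delta_j$ is transpose to the product on $\HH_j\otimes\HH_{k-j}$. This sum is finite in each bidegree.

The Satake isomorphism identifies the Hecke algebra of $\GL_k$ with the ring $\TT_k$ of Laurent polynomials in an alphabet of rank $k$ that are symmetric at each point. In our normalization, the elementary symmetric function $e_r(z_x)$ sends $f$ to
\[
E\mapsto q^{-r(k-r)\deg(x)/2}\sum_{E'\subset E,\ E/E'\cong\OO_x^r}f(E').
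\]
We use two standard facts; see \cite{Ka,KSV} and \cite[II.1.7, II.2.1]{MW}.

\begin{enumerate}
\item[(H1)] The transpose of $\phi(z)\in\TT_k$ is $\phi(z^{-1})$. The action of $\phi$ on $f*f'$ is induced by the action of $\phi(z+z')$ on $f\otimes f'$.
\item[(H2)] (Langlands' constant term formula.) For $f,f'\in\HH_k$,
\[
\sD_{f'}\sM_f=\sum_{j=0}^k\sum\,(f_{(1)},f'_{(1)})\,\sM_{\phi f_{(2)}}\sD_{\phi'f'_{(2)}} .
\]
The inner sum runs over the terms of $\Delta_jf$, of $\Delta_jf'$, and of the expansion $\sum\phi(z)\phi'(z')=\LL[(1-q^{-1})zz']$ in rank $k-j$.
\end{enumerate}

The matrix coefficients of the left-hand side of (H2) count bundles with two subbundles. The integer $j$ is the rank of their intersection, and $\LL[(1-q^{-1})zz']$ is the Gindikin--Karpelevich factor. Only finitely many terms act non-trivially on a given function.

\subsection{Poincar\'e series}
Let $\bm D=(D_1\le\dots\le D_k)$ be a chain of effective divisors. Consider the groupoid of bundles $E$ with a complete flag whose successive quotients are identified with $\OO(D_1),\dots,\OO(D_k)$. Let $\xi_i\in\FF_q$ be the Serre pairing of the $i$-th extension class with the inclusion $\OO(D_i)\to\OO(D_{i+1})$. For a non-trivial character $\psi$ of $\FF_q$, define $w_{\bm D}\in\HH_k$ by
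\[
(w_{\bm D},f)=q^{-\frac12\sum_{i<j}\langle\OO(D_j),\OO(D_i)\rangle}\,\mathrm{Av}\big(\psi(\xi_1+\dots+\xi_{k-1})f(E)\big),
\]
where $\mathrm{Av}$ is the average over the groupoid. Rescaling the identifications shows that $w_{\bm D}$ does not depend on $\psi$, so it is real. Put $w_k=w_{(0,\dots,0)}$, which is supported in degree $0$. The formula of Shintani and Casselman--Shalika \cite{CS} has the following two standard forms.

\begin{enumerate}
\item[(W1)] We have $w_{\bm D}=\prod_xs_{\nu(x)}(z_x)\,w_k$, where $\nu(x)=(\operatorname{ord}_xD_k,\dots,\operatorname{ord}_xD_1)$.
\item[(W2)] (Whittaker coefficients of Eisenstein series.) We have
\[
\Delta_jw_k=\LL[-q^{-1}zs^{-1}]\,(w_j\otimes w_{k-j}),
\]
where $s$ acts on the first factor and $z$ on the second.
\end{enumerate}

For $\Phi=\sum\phi(z)\phi'(z')$, with $z$ and $z'$ of rank $k$, put $\Theta_k(\Phi)=\sum\sM_{\phi w_k}\sD_{\phi'w_k}$.

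\begin{lemma}\label{mirabolic}
On $\HH_n$, multiplication by $q^{h^0(E)}-1$ equals $\sum_{k=1}^n\Theta_k(\LL[zz'])$.
\end{lemma}

\begin{proof}
The pairing $(F,(q^{h^0}-1)F')$ is the integral of $FF'$ over the groupoid of bundles with a non-zero section. Saturating the section presents the bundle as an extension of some $Q$ by $\OO(D_1)$, with $D_1\ge0$. These extensions have mass $q^{-\langle Q,\OO(D_1)\rangle}$. Apply Parseval's identity on $\Ext^1(Q,\OO(D_1))$, whose dual is $\Hom(\OO(D_1),Q)$. A non-zero frequency saturates to a subbundle $\OO(D_2)\subset Q$ with $D_2\ge D_1$, and we repeat the argument with it.

The zero frequency at the $k$-th stage contributes $\sum_{\bm D}(\sD_{w_{\bm D}}F,\sD_{w_{\bm D}}F')$. Indeed, the accumulated mass is the square of the normalizing factor in $\sD_{w_{\bm D}}$. Now use (W1) and the Cauchy identity.
\end{proof}

Define the linear form $I_k:\TT_k\to\CC$ by $I_k(\phi)=(\phi w_k,w_k)$, with $I_0(1)=1$. It kills homogeneous elements of non-zero degree. Put
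\[
U=(1-q^{-1})zz'-q^{-1}(zs^{-1}+z's).
\]
Substituting (H1) and (W2) in (H2), we obtain, for a Laurent polynomial $\Phi=\sum\phi\phi'$,
\begin{equation}\label{reorder}
\sum\sD_{\phi'w_k}\sM_{\phi w_k}=\sum_{j=0}^k\Theta_{k-j}\Big(I_j\big(\Phi(s+z,s^{-1}+z')\,\LL[U]\big)\Big).
\end{equation}
On the right, $z$ and $z'$ have rank $k-j$, and $I_j$ is applied to the alphabet $s$ of rank $j$.

\subsection{The trace}
Write $L=\OO(\sum l_xx)$, with all the points $x$ rational. This is possible on an elliptic curve. Consider the Hecke operator of degree zero
\[
K(z)=\prod_is_{\lambda_i}(z_{x_i})\prod_xe_n(z_x)^{-l_x}\in\TT_n .
\]
By \cite{Lu}, $(Kf)(E)=q^{-N}\sum P_{\bm\nu\bl}(q)f(E')$. The sum runs over the subsheaves $E'\subset E\otimes L$ whose quotient has some type $\bm\nu\le\bl$. Triples $(E,\varphi,s)$ have no automorphisms. So, with $\delta_E$ the characteristic function of $E$,
\begin{equation}\label{Z}
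Z(t):=q^{-N}\sum_m\#\mathfrak h_m(\FF_q)\,t^m=\sum_Et^{\deg E}\,(q^{h^0(E)}-1)\,(K\delta_E)(E).
\end{equation}
Only finitely many bundles contribute in each degree.

Put $[a]=1+t+\dots+t^{a-1}$ and $\epsilon=t-q^{-1}$. For alphabets $s_1,s_2,\dots$, let
\[
B_r=\epsilon\sum_{a,b\le r}\sum_{j=1}^{\min(a,b)}t^{a-j}s_as_b^{-1}+q^{-1}\sum_{a\le r}s_as_a^{-1}.
\]

\begin{prop}\label{trace}
With $s_a$ of rank $n_a$, we have
\[
Z(t)=\sum_{n_1+2n_2+\dots+nn_n=n}(I_{n_1}\otimes\dots\otimes I_{n_n})\Big(K\big(\textstyle\sum_a[a]s_a\big)\,\LL[B_n]\Big).
\]
\end{prop}

\begin{proof}
\emph{Truncation.} Let $p$ be multiplication by the characteristic function of the bundles whose Harder--Narasimhan slopes are all $\ge-R$. For an operator $A$ on $\HH_m$, let $\tr_m(A)\in\CC((t))$ be the trace of $p\,t^{\deg}A$. Each coefficient is the trace of an operator of finite rank. By \eqref{Z}, it suffices to show that $\tr_n(K(q^{h^0}-1))$ has the stated value for all large $R$.

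If a subbundle $V\subset E$ has slopes $\ge-R$, then $E$ has this property if and only if $E/V$ does. So $p$ commutes with $\sM_f$ whenever $pf=f$. Every function $f=\phi w_k$ used below satisfies $pf=f$, for all $R$ beyond a fixed bound. Indeed, $\phi$ will be a polynomial divided by $\prod_xe_k(z_x)^{n|l_x|}$, and polynomial Hecke operators preserve lower bounds on slopes.

\emph{One turn around the trace.} Let $y$ have rank $m$, and let $z,z'$ have rank $k$. For $\Phi=\sum\gamma(y)\phi(z)\phi'(z')$, put
\[
\tau_{m,k}(\Phi)=\sum\tr_m(\gamma\,\sM_{\phi w_k}\sD_{\phi'w_k}).
\]
This vanishes if $k>m$. Suppose that $1\le k\le m$. By (H1), moving $\sM_{\phi w_k}$ to the left of $p\,t^{\deg}\gamma$ replaces $\Phi(y,z,z')$ with $\Phi(y+tz,tz,z')$, where $y$ now has rank $m-k$. By cyclicity of the trace we then move $\sM$ to the right of $\sD$, and apply \eqref{reorder}. This gives
\begin{equation}\label{turn}
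\tau_{m,k}(\Phi)=\sum_{j=0}^k\tau_{m-k,k-j}\Big(I_j\Big(\Phi\big(y+t(s+z),\,t(s+z),\,s^{-1}+z'\big)\LL[U]\Big)\Big).
\end{equation}
For a Laurent polynomial $\Phi$, only finitely many terms on the right contribute to each power of $t$.

\emph{Iteration.} By Lemma \ref{mirabolic} we must compute $\sum_{k\ge1}\tau_{n,k}(K(y)\LL[zz'])$. Apply \eqref{turn} repeatedly, and call $s_r$ the alphabet created at the $r$-th turn. We claim that after $r$ turns, before the forms $I$ are applied, the argument of $\tau$ is
\[
K\Big(y+t[r]z+t\sum_{a\le r}[a]s_a\Big)\,\LL[A_r],
\]
where
\[
A_r=(1+\epsilon[r])zz'+\epsilon\sum_{a\le r}[a]\big(t^{r-a}zs_a^{-1}+z's_a\big)+B_r .
\]
This holds for $r=0$. For the induction step, note that $t(1+\epsilon[r])=q^{-1}+\epsilon[r+1]$. After the substitution and the addition of $U$, the first summand of $A_r$ therefore becomes
\[
(q^{-1}+\epsilon[r+1])ss^{-1}+\epsilon[r+1](zs^{-1}+z's)+(1+\epsilon[r+1])zz',
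\]
with $s=s_{r+1}$. The second summand supplies the other terms of $A_{r+1}-B_r$. The argument of $K$ transforms correctly because $1+t[r]=[r+1]$.

Let $k_r$ be the rank of $z$ before the $r$-th turn, so that $s_r$ has rank $n_r=k_r-k_{r+1}$. The process stops when $z$ has rank $0$. At that moment $y$ has rank
\[
m=n-\sum k_r=n-\sum rn_r<n,
\]
and we are left with traces $\tr_m(\gamma)$, where $\gamma$ is a component of $K$. We may take $\gamma$ homogeneous at each point. It then changes determinants by $\OO(D')\otimes L^{-m}$, for some $0\le D'\le D$. If $m>0$, this line bundle is non-trivial by genericity, and the trace vanishes. The terms with $m=0$ give the stated formula, since $K$ has degree zero.

\emph{Convergence.} A surviving term is obtained by choosing a homogeneous component in each of finitely many factors $\LL[\pm ct^js_as_b^{-1}]$. Here $c\in\{1,q^{-1}\}$ and $j\ge0$, and $j=0$ occurs only for $a<b$. A bound on the power of $t$ bounds the degrees chosen in the factors with $j>0$. Since $I_{n_a}$ forces the total degree in $s_a$ to vanish, the remaining degrees are bounded as well, by induction on $a$. So the terms are $t$-adically summable, and our rearrangement of the iterated sum is valid.
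\end{proof}

\subsection{The spectral measure}
The unramified cuspidal representations for an elliptic curve are known \cite{Fr}; see also \cite[\S3.5]{KSV}. Call a character of $X(\FF_{q^r})=\Pic^0(X_{\FF_{q^r}})$ \emph{primitive} if it has $r$ distinct Frobenius conjugates. The cuspidal representations $\pi$ of $\GL_r$ are induced from the characters $\eta$ of $\Pic(X_{\FF_{q^r}})$ with primitive restriction. At a rational point $x$, the Satake parameter of $\pi$ consists of the $r$-th roots of $\eta(x)$.

Let $\pi z$ denote the twist of $\pi$ by $z^{\deg}$, which depends only on $z^r$. The unitary cuspidal representations of $\GL_r$ form circles $\{\pi z:|z|=1\}$, one for each Frobenius orbit of primitive characters. The Rankin--Selberg functions, in the variable $w=q^{-s}$, are
\begin{equation}\label{RS}
L(w,\pi\times\check\pi)=\zeta_r(w^r),\qquad L(w,\pi\times\check\pi')=1\quad\text{for distinct circles.}
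\end{equation}
Give each circle of rank $r$ the Haar measure $d\pi$ of total mass $(q^r-1)/\#X(\FF_{q^r})$. The next lemma is the spectral side of the Petersson formula.

\begin{lemma}\label{petersson}
For $\phi\in\TT_k$,
\[
I_k(\phi)=\sum_l\frac1{l!}\int\frac{\phi(\pi_1\boxplus\dots\boxplus\pi_l)}{\prod_{i\ne j}L(q^{-1},\pi_i\times\check\pi_j)}\,d\pi_1\cdots d\pi_l ,
\]
where we integrate over tuples of unitary cuspidal representations of total rank $k$.
\end{lemma}

\begin{proof}
Apply the spectral decomposition \cite[VI.2]{MW} to $w_k$. Residual representations of general linear groups are not generic \cite{MW2}. So only the Eisenstein series $F_1*\dots*F_l$ induced from unitary cusp eigenforms contribute. Their Plancherel measure is $1/l!$ times the product of the cuspidal Plancherel measures. Normalize each $F_i$, of rank $r$, by $(w_r,F_i)=1$. By (W2), $|(w_k,F_1*\dots*F_l)|^2$ is then the inverse of the displayed denominator.

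It remains to find the mass of a circle. Let $F$ be a normalized eigenform of rank $r$, and let $F^e$ be its restriction to degree $e$. By multiplicity one, $F^e=0$ unless $r\mid e$. The other $F^e$ all have the same norm, since the central character is unitary. The required mass is $\|F^0\|^{-2}$.

Apply Lemma \ref{mirabolic} to $F^e$ and its conjugate, for a large multiple $e$ of $r$. On the support of $F^e$ we have $h^0=e$, and by cuspidality only the term $k=r$ survives. So $(q^e-1)\|F^0\|^2$ is the coefficient of $w^e$ in $\zeta_r(w^r)$. This coefficient is $\#X(\FF_{q^r})(q^e-1)/(q^r-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Put $(t_1,t_2,t_3)=(qt,\alpha^{-1},\bar\alpha^{-1})$, so that $t_1t_2t_3=t$. Then
\begin{equation}\label{rho}
\rho(w)=\frac{\zeta(tw)}{\zeta(w/q)},\qquad\kappa=\frac{(q-1)\zeta(t)}{\#X(\FF_q)} .
\end{equation}
Insert Lemma \ref{petersson} in Proposition \ref{trace}. In each coefficient of $t$, the only infinite series are expansions of $\zeta_r((w/q)^r)^{-1}$ with $|w|=1$. They converge absolutely, so we may sum them under the integral.

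We obtain an integral, with weight $1/l!$, over tuples $(\pi_i,a_i)_{i\le l}$ with $\sum a_i\operatorname{rk}\pi_i=n$. The integrand is
\[
K\Big(\mathop{\boxplus}_i\mathop{\boxplus}_{j=0}^{a_i-1}\pi_it^j\Big)
\prod_{i,i'}\prod_{j=1}^{\min(a_i,a_{i'})}\frac{L(t^{a_i-j+1},\pi_i\times\check\pi_{i'})}{L(t^{a_i-j}/q,\pi_i\times\check\pi_{i'})},
\]
where the denominators with $i=i'$ and $j=a_i$ are omitted. For $i<i'$, let $\omega_{ii'}$ be the product of the factors indexed by $(i,i')$ and $(i',i)$. Expand
\[
\prod_{i<i'}\omega_{ii'}=\sum_\Gamma\prod_{\{i,i'\}\in\Gamma}(\omega_{ii'}-1),
\]
the sum being over all simple graphs on $\{1,\dots,l\}$.

Suppose that $\Gamma$ is disconnected. Twist all the $\pi_i$ in one component by a unitary character of $\Pic X$. This preserves the measure and every factor except $K$. It multiplies each monomial of $K$ by the value of the character at some $\OO(D')\otimes L^{-k}$, with $0<k<n$ and $0\le D'\le D$. Averaging over the characters and using genericity, we see that $\Gamma$ contributes zero.

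If $\Gamma$ is connected, then by \eqref{RS} all the $\pi_i$ must lie on one circle. Say that it has rank $r$ and comes from $\eta$, and write $\pi_i=\pi z_i$. The factor $K$ vanishes unless $r\mid\delta$. When $r\mid\delta$, it is $\eta(\Xi_r)$ times the value of $\chi^{(r)}$ at the monomials $(t^jz_i)^r$. By \eqref{RS}, and by \eqref{rho} over $\FF_{q^r}$, the circle contributes
\[
\eta(\Xi_r)\,C_{n/r}(\chi^{(r)})\big|_{t_a\mapsto t_a^r}.
\]

Let $S_r$ be the sum of $\eta(\Xi_r)$ over the primitive characters of $X(\FF_{q^r})$. Every character of this group is the composite of the norm with a primitive character of $X(\FF_{q^s})$, for a unique $s\mid r$. The norm of $\Xi_r$ is $\Xi_s$. Hence $\sum_{s\mid r}S_s$ is the sum of all characters at $\Xi_r$. It equals $\#X(\FF_q)$ for $r=1$. For $r>1$ it vanishes, because $\Xi_r$ is non-trivial by genericity. Thus $S_r=\mu(r)\,\#X(\FF_q)$.

Each circle accounts for $r$ primitive characters. So $Z(t)=\#X(\FF_q)\,\kappa\,\Omega_\bl$, which equals $(q-1)\zeta(t)\,\Omega_\bl$.
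\end{proof}

\section{The polynomial, its symmetry and the symplectic involution}\label{proofs}

\subsection{From point counts to Hodge numbers}
We use a theorem of Katz \cite[Appendix, Theorem 6.1.2]{HRV}. Suppose that two classes of complex varieties are spread out over a finitely generated subring of $\CC$, and have the same number of points under every homomorphism to a finite field. Then they have the same Hodge--Deligne polynomial.

\begin{proof}[Proof of Theorem \ref{A}]
Let $F_m(u,v)$ be the coefficient of $t^m$ in
\[
(uv)^N(uv-1)\frac{(1-ut)(1-vt)}{(1-t)(1-uvt)}\,\Omega_\bl(uvt,u^{-1},v^{-1}).
\]
It is a symmetric Laurent series in $u^{-1},v^{-1}$, convergent for $|u|,|v|>1$. It is built from constant terms of Laurent polynomials divided by products of factors $1-u^{-r}z_i/z_j$ and $1-v^{-r}z_i/z_j$. Such constant terms are combinations of generating functions of lattice points in rational polyhedra, so they are rational. Thus $F_m=A/B$, with $A,B\in\ZZ[u+v,uv]$ and $B\neq0$.

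Regard $A$ and $B$ as classes of varieties through $uv\mapsto[\mathbb A^1]$ and $u+v\mapsto[\mathbb P^1]-[X]$. Spread out the curve, the datum and $\mathfrak h_m$, so that the datum remains generic at every closed point. By Theorem \ref{count}, the classes $B\,\mathfrak h_m$ and $A$ have the same point counts. By Katz's theorem, $\mathrm E(\mathfrak h_m)=F_m$. Now apply Proposition \ref{macdonald}.
\end{proof}

\subsection{The symmetry}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\Mm^1\subset\Mm_\bl$ be the locus where $\det E$ and $\det\varphi$ take fixed values, and let $\BB^1\subset\BB_D$ be the corresponding slice. Scaling and tensoring define a Galois cover
\[
\GG_m\times\Pic^0X\times\Mm^1\longrightarrow\Mm_\bl
\]
with group $\Lambda=\mu_n\times\Pic^0X[n]$, and $\Mm^\circ_\bl=\Mm^1/\Lambda$. The composite with $h$ is the product map to $\GG_m\times\BB^1$, followed by a finite map. The group $\Lambda$ acts trivially on the cohomology of $\GG_m\times\Pic^0X$. Hence
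\[
\PP_\bl=(uv-1)(1-ut)(1-vt)\,\PP^\circ,
\]
where $\PP^\circ$ is the perverse--Hodge polynomial of $IH_c^*(\Mm^\circ_\bl)=IH^*_c(\Mm^1)^\Lambda$, with the perverse degree centred at $N$.

By Theorem \ref{A}, $\Omega_\bl=(uvt)^{-N}\PP^\circ$ under the invertible monomial substitution
\[
(t_1,t_2,t_3,t_4)=(uvt,u^{-1},v^{-1},t^{-1}).
\]
So $\Omega_\bl$ is a Laurent polynomial with integer coefficients. By the relative hard Lefschetz theorem, it is invariant under $t\mapsto(uvt)^{-1}$, which exchanges $t_1$ and $t_4$. By \eqref{Omega}, it is symmetric in $t_1,t_2,t_3$. These permutations generate $\mathfrak S_4$.

In particular, $\Omega_\bl$ takes the same value at $(y,1,1,y^{-1})$ and at $(y,y^{-1},1,1)$. This says that $\PP^\circ(1,1,y)=\PP^\circ(y,1,1)$, which is the last assertion.
\end{proof}

\begin{ej}[Rank two]
Take $n=2$ and $d=2\ell>0$ singular points, with $\lambda_i=(1)$. As rational functions, $\kappa$ and $\omega_{1,1}(z)$ are symmetric in $t_1,\dots,t_4$. Partial fractions give
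\[
\kappa\,(\omega_{1,1}(z)-1)=\sum_{a=1}^4c_a\Big(\frac1{1-t_az}+\frac{t_a/z}{1-t_a/z}\Big),\qquad
c_a=\frac1{t_a(1+t_a)}\prod_{b\ne a}\frac{t_a^2t_b-1}{t_a-t_b},
\]
and $c_4=\rho(t)$. Put $F(y)=\sum_{|k|\le\ell}\binom{2\ell}{\ell+k}y^{|k|}$. The tuple $(1,1)$ contributes $\frac12\big(\sum_{a\le3}c_aF(t_a)-c_4F(t)\big)$, and the tuple $(2)$ contributes $\frac12c_4(F(t)+F(t_4))$. So
\[
\Omega_\bl=\tfrac12\sum_{a=1}^4c_aF(t_a).
\]
In terms of the elementary and complete symmetric functions of $t_1,\dots,t_4$, this is $1+e_1$ for $d=2$, and $2+3e_1+h_2-e_3$ for $d=4$. For $d=2$ the space $\Mm^\circ_\bl$ is a surface, with $\PP^\circ=uv+(uv+u+v)t+(uvt)^2$.
\end{ej}

\subsection{The symplectic involution}
The spectral data for $\mathrm U^*(2n)$ are sheaves of rank two on the spectral curve, as Hitchin and Schaposnik \cite{HS} found for ordinary Higgs bundles. We count them by the method of Siegel's mean value theorem. Working on $X$ allows the spectral curve to be singular.

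\begin{proof}[Proof of Theorem \ref{C}]
Let $(\mathcal E,\Phi)\in\mathcal N(\FF_q)$. The Pfaffian characteristic polynomial of $\Phi$ annihilates $\Phi$ and belongs to $\BB_D$. It is irreducible by Lemma \ref{integral}. So a non-zero rational section $s$ of $\mathcal E$ generates an invariant subbundle $V$ of rank $n$. Each $\Phi^j$ is self-adjoint, so $\Phi^js$ is orthogonal to $s$. Therefore $V$ is Lagrangian. Put $\varphi=\Phi|_V$.

Locally on $X$ we can split $\mathcal E=V\oplus V^\vee$ and write
\[
\Phi=\begin{pmatrix}\varphi&\beta\\0&\varphi^\vee\end{pmatrix},\qquad\beta\in\wedge^2V\otimes L .
\]
The condition at $x_i$ is that $\Phi(x_i)$ has corank $2a_i$. This means that $\varphi(x_i)$ has corank $a_i$, and that $\beta$ vanishes in the exterior square of its cokernel. So $(V,\varphi)$ has type $\bl$, and $\beta$ lies in a subsheaf $\mathcal W\subset\wedge^2V\otimes L$ of colength $\sum\binom{a_i}2$.

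A change of splitting by $\sigma\in\Sym^2V$ adds $\varphi\sigma-\sigma\varphi^\vee$ to $\beta$. Hence, for fixed $(V,\varphi)$, the extensions $(\mathcal E,\Phi)$ are classified by $\mathbb H^1$ of the complex $\Sym^2V\to\mathcal W$, and their automorphisms by $\mathbb H^0$. Since $\varphi$ is generically cyclic, the differential has kernel of rank at most $n$. It is therefore generically onto, and $\mathbb H^2=0$. The Euler characteristic of the complex is
\[
2\deg V-\binom n2\ell+\sum_i\binom{a_i}2=2\deg V-N .
\]
So the extensions have mass $q^{N-2\deg V}$.

Fix $o\in X(\FF_q)$ and $c\ge1$. Count the triples $(\mathcal E,\Phi,s)$ with $0\ne s\in H^0(\mathcal E(co))$ according to $(V(co),\varphi,s)$. Since $h^0(\mathcal E(co))=2nc+h^1(\mathcal E(co))$, dividing by $q^{2nc}$ gives
\[
\sum_{(\mathcal E,\Phi)}\frac{q^{h^1(\mathcal E(co))}-q^{-2nc}}{|\Aut(\mathcal E,\Phi)|}=q^N\sum_m\#\mathfrak h_m(\FF_q)\,q^{-2m}.
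\]
By Theorems \ref{count} and \ref{A},
\[
\sum_m\#\mathfrak h_m(\FF_q)\,t^m=\frac{t^{-N}\PP_\bl(\alpha,\bar\alpha,t)}{(1-t)(1-qt)} .
\]
This series converges at $t=q^{-2}$, so the right-hand side of the previous identity has the value stated in the theorem. On the left, each numerator tends to $1$ as $c\to\infty$, and it is at most twice its value at $c=1$. Dominated convergence finishes the proof.
\end{proof}

\end{document}
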